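# Primitive recursive homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholtz and Schipp von Branitz asked whether their primitive recursive dependent type theory extends to homotopy type theory. We show that it does. The lowest universe of our extension is univalent, is closed under truncations, and has pushouts with descent. Induction is allowed into all of its types. The definable functions are exactly the primitive recursive ones, and the theory is $\Pi^0_2$-conservative over PRA. With Markov's principle, its classical second-order part is exactly $\mathsf{RCA}_0$. We also show that the functions on $\mathbb Z=\Omega S^1$ constructible from finite homotopy limits, finite homotopy colimits and descent are exactly the primitive recursive functions.

## 1. Introduction

### 1.1 Previous work

The theory $\mathrm T_{\mathrm{pr}}$ of Buchholtz and Schipp von Branitz [BS] is Martin-Löf type theory with two restrictions. The lowest universe $U_0$ is not closed under $\Pi$, and the natural numbers $N$ eliminate only into families in $U_0$. Adapting a method of Hofmann [Ho], they proved that its definable functions $N\to N$ are primitive recursive. Their aim was a base theory for formalized reverse mathematics, conservative over PRA, although their theorem concerns denotations rather than provability.

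They asked whether the theory extends to homotopy type theory. They saw little hope for axiomatic univalence, and noted that their interpretation of $U_0$ contains only sets.

The known bounds for univalent theories are much higher. Rathjen [Ra] showed that Martin-Löf type theory with univalent universes and no W-types has strength $\Gamma_0$. There is also an obstruction. Rose [Ro], and Sattler and Wärn [SW], showed that $\Pi$-types and finite colimits with descent already produce natural numbers with unrestricted induction. So one cannot simply put the ordinary circle into $U_0$.

On the semantic side, Gambino, Henry, Sattler and Szumiło [GHSS] obtain colimits with descent from simplicial objects in a countably lextensive category. The category of primitive recursive functions does not have the countable coproducts they require.

### 1.2 The theory PRHoTT

The *ambient part* is homotopy type theory [UF]. It has cumulative univalent universes $U_1:U_2:\cdots$, function extensionality and propositional resizing. These universes contain $\emptyset$, $1$ and a type $\omega$ of natural numbers with unrestricted induction. They are closed under $\Pi$, $\Sigma$, $+$, identity types, pushouts and truncations. The last two have propositional computation rules.

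We add the following.

* **(U)** A univalent universe $U_0:U_1$, included in $U_1$. Its types are called *small*. It contains $\emptyset$ and $1$ and is closed under $\Sigma$, $+$ and identity types.
* **(N)** A small type $N$ with $0$ and $s$, and an eliminator into small families. The eliminator is available in every context and has the usual judgmental computation rules.
* **(P)** For each span of small types, with ambient pushout $X$, a small type $P$ and a map $\eta:X\to P$ such that
$$\prod_{p:P}D(p)\longrightarrow\prod_{x:X}D(\eta x)$$
is an equivalence whenever $D(p)=\prod_{q:Q(p)}R(p,q)$ or $D(p)=(Q(p)\to U_0)$, with $Q$ and $R$ small families.
* **(T)** Truncations of small types, and products $\prod_{i<n}A(i)$ of small types with $n:N$, are equivalent to small types.
* **(AC)** $\prod_{n:N}\|A(n)\|\to\|\prod_{n:N}A(n)\|$, for arbitrary families $A$.

We call $P$ the *small pushout*. Axiom (P) says that it has the usual constructors and the usual induction principle for the listed motives. These include small families and $U_0$ itself. Thus $U_0$ has spheres and sequential colimits in this sense, and one can define small fibrations over them by univalence.

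PRHoTT contains $\mathrm T_{\mathrm{pr}}$. All arithmetic below refers to $N$. Including $\omega$ and resizing only strengthens our upper bounds.

### 1.3 Results

Let $\mathsf{PRA}^2$ be the classical two-sorted theory of numbers and functions, with the primitive recursive functionals, closure of the function sort under them, and quantifier-free induction [Ko, BFLM]. It is conservative over first-order PRA. Adding quantifier-free choice $\forall x\exists y\,\theta(x,y)\to\exists f\forall x\,\theta(x,fx)$ gives the function version of $\mathsf{RCA}_0$.

The negative translation $\varphi^*$ of a formula is obtained by writing it with $=,\bot,\wedge,\to,\forall$ only and reading it as a type, with variables in $N$ and $N\to N$. Markov's principle MP says that $\neg\prod_n\neg(fn=0)$ implies $\|\sum_n fn=0\|$, for $f:N\to N$.

**Theorem A.** *For every set $T$ of second-order sentences and every second-order sentence $\varphi$,*
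$$\mathrm{PRHoTT}+T^*\vdash\varphi^*\iff\mathsf{PRA}^2+T\vdash\varphi,$$
$$\mathrm{PRHoTT}+\mathrm{MP}+T^*\vdash\varphi^*\iff\mathsf{RCA}_0+T\vdash\varphi.$$
*In particular, if PRHoTT proves $\prod_x\|\sum_y r(x,y)=0\|$ with $r$ primitive recursive, then PRA proves $r(x,f(x))=0$ for some primitive recursive $f$.*

**Theorem B.** *PRHoTT has an interpretation in spaces in which $N$ is $\mathbb N$, small types are countable homotopy types, and small pushouts are homotopy pushouts, such that the closed terms of type $N\to N$ denote exactly the primitive recursive functions.*

Say that an ∞-category $\mathcal D$ has *finite descent* if it has finite limits and finite colimits, its initial object is strict, and
$$\mathcal D_{/B\sqcup_AC}\simeq\mathcal D_{/B}\times_{\mathcal D_{/A}}\mathcal D_{/C}$$
via pullback, for every pushout. Such a category has a circle $S^1=1\sqcup_{1+1}1$. A functor $F$ from $\mathcal D$ to spaces that preserves finite limits and finite colimits sends $\Omega S^1$ to $\mathbb Z$. Call $f:\mathbb Z^k\to\mathbb Z$ *constructible* if, for every such pair $(\mathcal D,F)$, it is the image of a morphism $(\Omega S^1)^k\to\Omega S^1$.

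**Theorem C.** *A function $\mathbb Z^k\to\mathbb Z$ is constructible if and only if it is primitive recursive.*

The main step in all three proofs is the descent theorem, Theorem 4.1. Section 8 shows that two natural strengthenings of PRHoTT define Ackermann's function.

Our metatheory is ZFC with arbitrarily large inaccessible cardinals. Theorem A implies the consistency of the ambient theory, so its proof cannot be finitary. We make no claim about canonicity, or about recursion from $N$ into the universe $U_0$ itself.

## 2. Small maps

Fix a model $(M,\mathfrak F)$ of $\mathsf{PRA}^2$, possibly nonstandard. Let $\mathcal C$ be the category whose objects are the subsets of $M$ with characteristic function in $\mathfrak F$, and whose morphisms are restrictions of functions in $\mathfrak F$. Write $N$ for $M$ as an object of $\mathcal C$.

This category has finite limits, complemented equalizers, and finite coproducts that are disjoint and stable under pullback. Morphisms can be defined by primitive or course-of-values recursion, and equations between them can be proved by induction.

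Let $\mathcal E$ be the ∞-category of functors from $\mathcal C^{op}$ to spaces that preserve finite products. We use the following standard facts [HTT, §§5.5.8–5.5.9; BH, §2].

1. $\mathcal E$ is the ∞-topos of sheaves for finite decompositions $c=c_1\sqcup\dots\sqcup c_r$. The Yoneda embedding, which we suppress, preserves finite limits and finite coproducts. Limits and truncations are computed objectwise. A map is an effective epimorphism exactly when it is objectwise surjective on $\pi_0$. We then call it *surjective*.
2. $\mathcal E$ is presented by the right proper simplicial model category $\mathcal A$ of finite-product-preserving functors $\mathcal C^{op}\to\mathrm{sSet}$, with objectwise weak equivalences and fibrations. The generating cofibrations and trivial cofibrations are $c\times\partial\Delta^m\to c\times\Delta^m$ and $c\times\Lambda^m_i\to c\times\Delta^m$.

We use the same letter for an object of $\mathcal A$ and its image in $\mathcal E$.

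The category $s\mathcal C$ of simplicial objects embeds in $\mathcal A$ by $K(c)=\mathrm{Hom}(c,K_\bullet)$. **Dimensions are always standard integers, and nothing is required to be uniform in the dimension.** Every $K\in s\mathcal C$ is cofibrant: degeneracy is decidable, so $K$ is built by attaching its objects of nondegenerate simplices.

For a finite simplicial set $T$, let $K[T]\in\mathcal C$ be the object of maps $T\to K$. By Yoneda, a map $Y\to K$ in $s\mathcal C$ is a fibration exactly when each map
$$Y_k\to Y[\Lambda^k_i]\times_{K[\Lambda^k_i]}K_k$$
has a section in $\mathcal C$.

**Definition.** A map $X\to Y$ in $\mathcal E$ is *enumerable* if, for every $c\to Y$ with $c\in\mathcal C$, the object $c\times_YX$ receives a surjection from an object of $\mathcal C$. It is *small* if it and all its iterated diagonals are enumerable. An object $X$ is small if $X\to1$ is small. We write $\mathcal S$ for the class of small maps and $\mathcal S_{/Y}\subset\mathcal E_{/Y}$ for the full subcategory on them.

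This is modelled on Lurie's notion of coherence [SAG, §A.2]. Call a class of maps *local* if it is stable under pullback and membership can be checked over a jointly surjective family of maps to the codomain.

**Lemma 2.1.**

*(a) Small maps are closed under pullback, diagonals and composition. If $g$ and $gf$ are small, so is $f$.*

*(b) $\mathcal S$ is local and contains the maps of $\mathcal C$.*

*(c) Every fibration in $s\mathcal C$ is small.*

*Consequently, small objects are closed under finite limits, and a map is small exactly when its pullbacks to objects of $\mathcal C$ are small objects.*

*Proof.* (a) Closure under pullback and diagonals is immediate. Enumerable maps compose: given $X\to Y\to Z$ and $c\to Z$, cover $c\times_ZY$ by some $a\in\mathcal C$, and then cover $a\times_YX$. The diagonal of $gf$ is the diagonal of $f$ followed by a pullback of the diagonal of $g$. Induction on the number of diagonals now shows that small maps compose. Finally, $f$ is a pullback of the diagonal of $g$ followed by a pullback of $gf$.

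(b) Maps of $\mathcal C$ are small because $\mathcal C$ has pullbacks. Suppose $f:X\to Y$ becomes small over a jointly surjective family $Y_i\to Y$. Consider a map from $c$ to the codomain of an iterated diagonal of $f$. Decompose $c$ into finitely many pieces whose maps to $Y$ each lift to some $Y_i$. The pullback over each piece is covered by an object of $\mathcal C$. Take the coproduct of these covers.

(c) Let $Y\to K$ be a fibration. A map $c\to K$ is represented by a map $c\to K_0$. The homotopy pullback is then $c\times_KY\in s\mathcal C$, which is covered by its object of vertices. So fibrations are enumerable. The diagonal is represented by $Y^{\Delta^1}\times_{K^{\Delta^1}}K\to Y\times_KY$, which is again a fibration in $s\mathcal C$. ∎

The converse of (c) holds up to equivalence, in a relative form.

**Lemma 2.2.** *Let $A\to W\to K$ be maps in $\mathcal A$, with $A,K\in s\mathcal C$ and $W\to K$ a small fibration. Then $A\to W$ factors as $A\to Y\to W$, where $Y\in s\mathcal C$, the first map is a levelwise complemented cofibration, the second is a weak equivalence, and $Y\to K$ is a fibration.*

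*Proof.* Starting with $A$, we attach cells of dimension $m=0,1,\dots$ in turn. Stage $m$ does not change lower dimensions. At that stage put
$$B=Y[\partial\Delta^m]\times_{K[\partial\Delta^m]}K_m\in\mathcal C .$$
For a subcomplex $T\subset\Delta^m$, let $W_T=B\times_{K^T}W^T$. Restriction maps between these objects are fibrations.

Every $W_T$ is small. For $T=\emptyset$ it is $B$. For a vertex it is a pullback of $W\to K$ to $B$. For a face, restriction to a vertex is a weak equivalence. Any other $T$ is a union $T'\cup T''$ of proper subcomplexes, and $W_T$ is the homotopy pullback $W_{T'}\times_{W_{T'\cap T''}}W_{T''}$.

The map $Y\to W$ constructed so far gives a section $B\to W_{\partial\Delta^m}$. The object of fillers $B\times_{W_{\partial\Delta^m}}W_{\Delta^m}$ is therefore small. Choose a surjection onto it from some $a\in\mathcal C$, and use it to attach $a\times\Delta^m$ along $a\times\partial\Delta^m$.

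Each level of the resulting $Y$ is a finite coproduct of objects of $\mathcal C$. At every $c$ we have:

(∗) Given a map $\partial\Delta^m\to Y(c)$ and a filler $w$ of its image in $W(c)$, there is a filler in $Y(c)$ whose image is homotopic to $w$, relative to the boundary and over $K(c)$.

Now take a horn in $Y(c)$ over a simplex of $K(c)$, and fill its image in $W(c)$. Apply (∗) to the missing face. Extend the resulting homotopy to the filler, keeping the horn fixed, and apply (∗) to the modified filler. This fills the horn in $Y(c)$, so $Y\to K$ is a fibration. Property (∗) also shows that $Y(c)\to W(c)$ is a weak equivalence on each fibre over $K(c)$, and hence a weak equivalence. ∎

**Lemma 2.3.**

*(a) Relative truncations of small maps are small.*

*(b) Given $n:c\to N$, let $c_{<n}=\{(x,i):i<n(x)\}$. Dependent product along $c_{<n}\to c$ preserves small maps.*

*(c) Let $W\to c\times N$ be small. Let $w:c\to W$ lie over $(\mathrm{id},0)$ and let $\sigma:W\to W$ lie over $\mathrm{id}\times s$. Then there is a section $t$ with $t\circ(\mathrm{id},0)\simeq w$ and $t\circ(\mathrm{id}\times s)\simeq\sigma t$ over the base.*

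*Proof.* (a) By Lemmas 2.1 and 2.2 it suffices to treat a fibration $Y\to c$ in $s\mathcal C$. Its $k$-truncation is its relative $(k+1)$-coskeleton, which is again such a fibration.

(b) Represent a small map by a fibration $Y\to c_{<n}$ in $s\mathcal C$. Let $Y'_m$ consist of the pairs of an $x\in c$ and a list $(y_i)_{i<n(x)}$ with $y_i\in Y_m$ over $(x,i)$. The fibre of $Y'(d)$ over a map $d\to c$ is the fibre of $Y(d\times_c c_{<n})$ over the projection to $c_{<n}$. So $Y'\to c$ is a fibration in $s\mathcal C$ presenting the dependent product.

(c) Choose a surjection $e:a\to W$ with $a\in\mathcal C$. Lift $w$ to $w':c\to a$ and $\sigma e$ to $\sigma':a\to a$. In $\mathcal C$ define $t'(x,0)=w'(x)$ and $t'(x,n+1)=\sigma't'(x,n)$. By induction, $t'$ is a section of $a\to c\times N$. Put $t=et'$. The chosen lifts supply the two homotopies, which lie over the base because the base is $0$-truncated. ∎

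## 3. Free fibrations

We adjoin horn fillers freely, as for algebraic Kan complexes [Ni], but allow expressions whose depth is any element of $M$.

Let $f:Y\to K$ be a map in $s\mathcal C$. A *raw $m$-term* has one of two forms:

* $\langle y\rangle$, with $y\in Y_m$;
* $\langle k,i,h,b,\alpha\rangle$, where $k\ge1$, $0\le i\le k$, $h=(h_j)_{j\ne i}$ is a family of raw $(k-1)$-terms, $b\in K_k$, and $\alpha:[m]\to[k]$ is a simplex of $\Delta^k$ outside $\Lambda^k_i$.

We call $b$ a *label*. The second form stands for the restriction along $\alpha$ of a formal filler of $h$ over $b$.

The condition on $\alpha$ forces $k\le m+1$. Hence subterms of an $m$-term have dimension at most $m$. For each standard $d$, terms of dimension at most $d$ therefore involve only finitely many constructors and finitely many levels of $Y$ and $K$. We code them as finite trees in the sense of $M$.

Define $p\langle y\rangle=f(y)$ and $p\langle k,i,h,b,\alpha\rangle=b\alpha$. Simplicial operators act by $\langle y\rangle\theta=\langle y\theta\rangle$ and
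$$\langle k,i,h,b,\alpha\rangle\theta=\begin{cases}\langle k,i,h,b,\alpha\theta\rangle&\text{if }\alpha\theta\notin\Lambda^k_i,\\ h_j\theta'&\text{if }\alpha\theta=\delta_j\theta',\text{ with }j\ne i\text{ least}.\end{cases}$$
Up to dimension $d$, this is a simultaneous course-of-values recursion for finitely many operators.

A term is *well formed* if at every node $p(h_j)=d_jb$, and $d_jh_l=d_{l-1}h_j$ for $j<l$ different from $i$. The well-formed $m$-terms form an object $L(Y/K)_m$ of $\mathcal C$.

Call a map of $\mathcal E$ *acyclic* if it is left orthogonal to every small map. If $f$ and $gf$ are acyclic, so is $g$. A map that is both acyclic and small is an equivalence.

**Lemma 3.1.** *The construction gives a factorization $Y\to L(Y/K)\xrightarrow{p}K$ in $s\mathcal C$ into an acyclic map and a fibration.*

*Proof.* Write $L=L(Y/K)$ and fix $d$. We prove by induction on the code of a well-formed term $t$ that $t\theta$ is well formed, $p(t\theta)=p(t)\theta$, and $(t\theta)\theta'=t(\theta\theta')$, for all operators in dimensions at most $d$. This statement is quantifier-free. In the induction step, the hypothesis and the compatibility equations show that $\delta_j\beta\mapsto h_j\beta$ is a well-defined simplicial map on $\Lambda^k_i$ over $b$, up to dimension $d$. The displayed formula is the action on a simplex attached along this map, which gives the three claims.

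The operation $(h,b)\mapsto\langle k,i,h,b,\mathrm{id}\rangle$ makes $p$ a fibration.

Next, $Y\to L$ lifts strictly against any fibration $W\to W'$ in $s\mathcal C$. Let $\phi_{k,i}$ be filler operations for that fibration, and let $u:Y\to W$ and $v:L\to W'$ form a commuting square. Put
$$\ell\langle y\rangle=u(y),\qquad \ell\langle k,i,h,b,\alpha\rangle=\phi_{k,i}\big((\ell h_j)_j,\ v\langle k,i,h,b,\mathrm{id}\rangle\big)\,\alpha .$$
This is again a course-of-values recursion up to each dimension. The same induction shows that the arguments of $\phi_{k,i}$ form a horn problem, that $\ell$ lies over $v$, and that $\ell$ commutes with operators.

Now consider a lifting problem in $\mathcal E$ against a small map. After pulling back, it consists of a small fibration $W\to L$ in $\mathcal A$ and, since $Y$ is cofibrant, a strict map $Y\to W$ over $L$. Lemma 2.2 factors this map through a fibration $Y'\to L$ in $s\mathcal C$. The strict lifting property provides a solution.

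So all spaces of solutions are nonempty. The space of paths between two solutions is the space of solutions of a lifting problem against the diagonal, which is also small. Hence all these spaces are contractible. ∎

We cannot use induction over $M$ on the statement "stage $n$ is a weak equivalence", since it is not quantifier-free. The next lemma replaces that induction.

A *rank* on $X\in s\mathcal C$ is a family of morphisms $r:X_m\to N$ with $r(x\theta)\le r(x)$. It determines simplicial objects
$$X^0=\{x:r(x)=0\},\qquad X^\bullet=\{(n,x):r(x)\le n\},\qquad X^{\bullet+1}=\{(n,x):r(x)\le n+1\}.$$

**Lemma 3.2.** *If $X^\bullet$ is fibrant and the inclusion $X^\bullet\to X^{\bullet+1}$ is a weak equivalence, then $X^0\to X$ is a weak equivalence.*

*Proof.* The objects $X^0$ and $X^{\bullet+1}$ are pullbacks of $X^\bullet\to N$ along $0$ and $s$, so they are fibrant. So is $X$: lift a horn to $X^\bullet$ using the maximum rank of its faces, and fill it there.

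Fix $m$. Let $T\subset X_m$ consist of the simplices whose boundary lies in $X^0$. Let $H\subset X[\Delta^m\times\Delta^1]$ consist of the homotopies between such simplices relative to the boundary. Both are objects of $\mathcal C$. Homotopy relative to the boundary is transitive in a Kan complex. Applying this to the generic composable pair gives a morphism $H\times_TH\to H$ with the source and target of a composite.

Let $T_+=\{x\in T:r(x)>0\}$. The generic simplex $x\mapsto(r(x)-1,x)$ of $X^{\bullet+1}(T_+)$ has boundary in $X^\bullet(T_+)$. By hypothesis it is homotopic, relative to its boundary, to a simplex of $X^\bullet(T_+)$. The $N$-coordinate is constant along this homotopy. We obtain a morphism $T_+\to H$ that connects each $x$ to a simplex of smaller rank. Extend it to $T$ by constant homotopies.

By primitive recursion, iterate this operation $r(x)$ times and compose the homotopies. Quantifier-free induction shows that after $j$ steps the target has rank at most $\max(r(x)-j,0)$. The resulting morphism $T\to H$ therefore connects each $x$ to a simplex of $X^0$.

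Thus, at every $c$, each simplex of $X(c)$ with boundary in $X^0(c)$ compresses into $X^0(c)$ relative to its boundary. So the inclusion is a weak equivalence. ∎

## 4. Descent

Call $\eta:X\to P$ *invisible* if $\eta^*:\mathcal S_{/P}\to\mathcal S_{/X}$ is an equivalence. For small $Q\to P$, Lemma 2.1(a) gives $\mathcal S_{/Q}=(\mathcal S_{/P})_{/Q}$. Hence the pullback of an invisible map along a small map is invisible.

**Theorem 4.1.** *For every $K\in s\mathcal C$, the map $\eta:K\to\hat K:=L(K/1)$ is acyclic and invisible, and $\hat K$ is small.*

*Proof.* By Lemmas 2.1 and 3.1, only invisibility remains.

*Step 1: the filtration of $\hat K$.* Rank $\hat K$ by height of terms, with leaves of height $0$. Then $\hat K^0=K$. The inclusion $\hat K^\bullet\to\hat K^{\bullet+1}$ is a pushout in $\mathcal A$ of
$$\coprod_{k,i}\hat K[\Lambda^k_i]\times\Lambda^k_i\longrightarrow\coprod_{k,i}\hat K[\Lambda^k_i]\times\Delta^k,$$
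where a horn $h$ is attached over the index $n=\max_j\mathrm{height}(h_j)$. Indeed, the new simplices are exactly the pairs $(n,t)$ with $t$ of height $n+1$. So this inclusion is a weak equivalence.

*Step 2: extending a small map.* By Lemma 2.2, represent a small map over $K$ by a fibration $Y\to K$ in $s\mathcal C$. Put $Z=L(Y/\hat K)$. We claim that $Y\to\eta^*Z$ is an equivalence.

Rank a term of $Z$ by the maximum height of the labels occurring in it, giving leaves rank $0$. Then
$$Z^0\cong L(Y/K),\qquad Z^\bullet\cong L(N\times Y/\hat K^\bullet),\qquad Z^{\bullet+1}\cong L(N\times Y/\hat K^{\bullet+1}).$$
For the last two, well-formedness forces the $N$-coordinate to be the same throughout a term. Deleting and inserting that coordinate are primitive recursive operations.

Both maps out of $N\times Y$ are acyclic, so $Z^\bullet\to Z^{\bullet+1}$ is acyclic. By Step 1, its source and target are both small over $\hat K^{\bullet+1}$, so it is also small. It is therefore a weak equivalence.

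Let $F=K_0\times_{\hat K}Z$, with the inherited rank. The objects $F^\bullet$ and $F^{\bullet+1}$ are the pullbacks to $N\times K_0$ of the fibrations $Z^\bullet\to\hat K^\bullet$ and $Z^{\bullet+1}\to\hat K^{\bullet+1}$. So they are fibrant, and $F^\bullet\to F^{\bullet+1}$ is a weak equivalence. By Lemma 3.2, $F^0\to F$ is a weak equivalence.

This says that the map $Z^0\to K\times_{\hat K}Z$ of fibrations over $K$ is a weak equivalence on the fibre over every vertex of every $K(c)$. So it is a weak equivalence. The map $Y\to Z^0$ is acyclic and small, hence also a weak equivalence. This proves the claim, and $\eta^*$ is essentially surjective.

*Step 3: full faithfulness.* The image of $\eta$ is the $(-1)$-truncation of the small map $K_0\to\hat K$. It is therefore a small monomorphism into $\hat K$. Since $\eta$ is acyclic, this monomorphism has a section. Thus $\eta$ is surjective.

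Let $Q\to\hat K$ be small, and apply Step 2 with $Y\simeq\eta^*Q$. As $Y\to Z$ is acyclic, $Y\to Q$ extends to a map $Z\to Q$ over $\hat K$. This becomes an equivalence after pullback along the surjection $\eta$, so it is an equivalence. Hence $\eta^*Q\to Q$ is acyclic. For every small $R\to\hat K$ we conclude that
$$\mathrm{Map}_{/\hat K}(Q,R)\simeq\mathrm{Map}_{/\hat K}(\eta^*Q,R)\simeq\mathrm{Map}_{/K}(\eta^*Q,\eta^*R).\qquad∎$$

Write $\Gamma X=X(1)$. This functor preserves limits. It also preserves colimits, since it preserves sifted colimits and finite coproducts of representables [HTT, 5.5.8.15].

**Corollary 4.2.** *Let $X$ be the pushout in $\mathcal E$ of a span in $\mathcal S_{/c}$. There is an acyclic, invisible map $\eta:X\to P$ over $c$ with $P$ small. It remains invisible after base change along every map $d\to c$ in $\mathcal C$. If $M=\mathbb N$, then $\Gamma\eta$ is an equivalence.*

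*Proof.* Use Lemma 2.2 to represent the apex of the span in $s\mathcal C$, and then its two legs by levelwise complemented cofibrations. The strict pushout $K$ lies in $s\mathcal C$ and presents $X$. Take $P=\hat K$. The map to $c$ extends to $P$ because $c$ is small. The base change statement holds because $d\to c$ is small. If $M=\mathbb N$, then $K(1)\to\hat K(1)$ is an ordinary countable composite of horn attachments. ∎

## 5. Models of the type theory

We use Shulman's theorem [Sh]. Every Grothendieck ∞-topos is presented by a left exact localization $\mathcal M$ of an injective model structure on simplicial presheaves. With types interpreted as fibrations, $\mathcal M$ models Martin-Löf type theory with natural numbers and function extensionality. For each sufficiently large inaccessible $\kappa$, it has a fibrant univalent universe classifying the relatively $\kappa$-small fibrations. Propositional resizing holds.

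These universes can be made strictly cumulative by realignment [GSS, §1]. They are closed under pushouts and truncations up to equivalence, which suffices for propositional computation rules. So $\mathcal M$ interprets our ambient theory.

**Proposition 5.1.** *Let $\mathcal X$ be a Grothendieck ∞-topos generated under colimits by a set $G$. Let $N$ be a $0$-truncated object with a point $0$ and an endomorphism $s$. Let $\mathcal S$ be a local class, closed under composition, diagonals and truncations, and containing the maps from $\emptyset$, $1$, $1+1$ and $N$ to $1$. Suppose that, for each $g\in G$, the category $\mathcal S_{/g}$ is essentially small and:*

1. *statements (b) and (c) of Lemma 2.3 hold with $g$ in place of $c$;*
2. *the pushout of each span in $\mathcal S_{/g}$ has a map over $g$ to an object of $\mathcal S_{/g}$ that is invisible after every base change $g'\to g$ with $g'\in G$;*
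3. *every effective epimorphism onto $g\times N$ has a section.*

*Then PRHoTT has a model in $\mathcal X$ in which the type $N$ presents the given object and $U_0$ classifies $\mathcal S$.*

*Proof.* We repeatedly use the fact that a family is contractible if its space of sections over every map from a generator to its base is contractible. In particular, a proposition holds if it holds over all such maps.

*The universe.* Choose an auxiliary universe $V:U_1$, below $U_1$ in the hierarchy. Take it large enough for the maps of $\mathcal S$ over generators and for the representative of $N$ chosen below.

By univalence and locality, $\mathcal S$ is classified by a subobject of $V$ in $\mathcal X$. Represent it by the corresponding objectwise union of components $U_0\subset V$. This inclusion lifts against objectwise weak equivalences, so it is an injective fibration. Its domain is a local object, and hence is fibrant in $\mathcal M$.

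A code in $V$ lies in $U_0$ exactly when the fibration it classifies belongs to $\mathcal S$. Therefore $U_0$ is univalent, and the codes of $V$ for $\emptyset$, $1$, $\Sigma$ and identity types restrict to it. So does the code for $+$, by locality and the hypothesis on $1+1$. This gives (U).

*Induction up to homotopy.* Call an object of $\mathcal M$ with a point and an endomorphism an *algebra*. Algebras form the coslice, under the free object on $1$, of the category of objects with an action of the monoid $\mathbb N$. Give them the induced projective model structure. It presents the ∞-category of objects of $\mathcal X$ with a point and an endomorphism, by [HTT, 4.2.4.4] and because $B\mathbb N$ is freely generated by one loop. Interpret $(N,0,s)$ by a fibrant and cofibrant algebra presenting the given one.

Let $\Theta$ be the type of triples $\gamma=(C,c_0,c_s)$, where $C:N\to U_0$, $c_0:C(0)$ and $c_s:\prod_n C(n)\to C(sn)$. Put
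$$\mathrm{Sol}(\gamma)=\sum_{t:\prod_nC(n)}(t0=c_0)\times\prod_n\big(t(sn)=c_s(n,tn)\big).$$
By hypothesis 1, this has a section over every $g\to\Theta$.

As in [AGS], function extensionality identifies the identity type between solutions $(t,p,q)$ and $(t',p',q')$ with $\mathrm{Sol}(\gamma')$, where
$$C'(n)=(tn=t'n),\qquad c_0'=p\cdot p'^{-1},\qquad c_s'(n,e)=q_n\cdot\mathrm{ap}_{c_s(n)}(e)\cdot q_n'^{-1}.$$
The family $C'$ is small. So each space of sections over $g$ is nonempty, and its path spaces are spaces of the same kind. They are therefore all contractible, and $\prod_\gamma\mathrm{Sol}(\gamma)$ is inhabited.

*Judgmental computation.* Put $A(n)=\prod_{\gamma:\Theta}C_\gamma(n)$. The type $\sum_nA(n)$ is an algebra, with point $(0,\lambda\gamma.c_0)$ and endomorphism
$$(n,a)\mapsto(sn,\ \lambda\gamma.\,c_s(n,a\gamma)).$$
Its projection to $N$ is a strict algebra map and a fibration.

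The solutions just constructed give a map from $N$ to $\sum_nA(n)$ in the ∞-category of algebras. Its composite with the projection is the identity on underlying objects. Since $N$ is $0$-truncated, it is also the identity as an algebra map. As $N$ is a cofibrant algebra, the projection then has a strict algebra section $t$. Define $\mathrm{ind}(\gamma,n)=t(n)(\gamma)$. This closed term satisfies both computation rules judgmentally, and gives (N) in every context by substitution.

*Pushouts.* For a given span, the type of data required by (P) is a proposition. Indeed, constant motives determine $(P,\eta)$ by a universal property among small types, and $U_0$ is univalent. So it suffices to find these data over each $g$.

Take $\eta$ from hypothesis 2. To check the required equivalences, pass to a further generator $g'$ over which $Q$ and $R$ are given, and take sections. The two maps become
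$$\mathrm{Map}_{/Q}(Q,R)\to\mathrm{Map}_{/\eta^*Q}(\eta^*Q,\eta^*R),\qquad(\mathcal S_{/Q})^\simeq\to(\mathcal S_{/\eta^*Q})^\simeq,$$
where $(-)^\simeq$ denotes the underlying ∞-groupoid. Both are equivalences because $\eta^*Q\to Q$ is invisible.

*The remaining axioms.* (T) and (AC) are propositions. They hold over generators by closure under truncations and by hypotheses 1 and 3. ∎

By Lemmas 2.1–2.3 and Corollary 4.2, the proposition applies to $\mathcal E$, with $G$ the objects of $\mathcal C$. Essential smallness follows from Lemma 2.2. Hypothesis 3 holds because $c\times N$ is representable and surjections are objectwise. Thus **every model of $\mathsf{PRA}^2$ gives a model of PRHoTT.**

## 6. Proofs of Theorems A and B

### Theorem A

*From arithmetic to type theory.* Rule (N) defines the primitive recursive functionals. Identity types of $N$ are small, so (N) also gives induction on equations, and hence the equation calculus of primitive recursive arithmetic [Go]. That calculus proves that $x=y$ is equivalent to $|x-y|=0$.

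Recursion into $1+1$ gives $0\ne sx$, and induction shows that every number is zero or a successor. So equality on $N$ is decidable, and each quantifier-free formula is equivalent to an equation. Quantifier-free induction follows. Closure of the function sort follows from $\lambda$-abstraction. MP and (AC) prove the translation of quantifier-free choice. Soundness of the Gödel–Gentzen translation now gives both implications from right to left.

*From type theory to arithmetic.* Let $(M,\mathfrak F)\models\mathsf{PRA}^2$ and consider the model in $\mathcal E$. Over $c$, elements of $N$ are morphisms $a:c\to N$ of $\mathcal C$, and elements of $N\to N$ are morphisms $f:c\times N\to N$. We claim that
$$\varphi^*(\vec a,\vec f)\text{ holds over }c\iff(M,\mathfrak F)\models\varphi\big(\vec a(x),\vec f(x,-)\big)\text{ for every }x\in c.\tag{1}$$

Terms have their usual values, since solutions of recursion equations in $\mathcal C$ are unique. Morphisms of $\mathcal C$ are equal when they agree at every point, so (1) holds for equations. It holds for $\bot$ because only the empty set maps to the initial object. Conjunction is immediate.

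For implication and the two universal quantifiers, the forward direction follows by restricting along each point $1\to c$. Here we use that every element of $M$ or $\mathfrak F$ is a global element. For the converse, take any $d\to c$, together with a proof of the antecedent or a value of the bound variable over $d$. Specialize to each point of $d$ and apply the induction hypothesis. This proves (1).

Consequently, if $(M,\mathfrak F)\models T$, the model satisfies $T^*$. If $\varphi^*$ is derivable from $T^*$, then (1) with $c=1$ gives $(M,\mathfrak F)\models\varphi$. The completeness theorem yields the first equivalence.

Suppose that $(M,\mathfrak F)$ also satisfies quantifier-free choice. If the premise of MP holds over $c$, then (1) gives $\forall x\in c\,\exists n\,f(x,n)=0$. A choice function in $\mathfrak F$ proves the conclusion over $c$. So the model satisfies MP, and the second equivalence follows.

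Finally, $\prod_x\|\sum_yr(x,y)=0\|$ implies $(\forall x\exists y\,r(x,y)=0)^*$. So $\mathsf{PRA}^2$ proves this sentence, and hence so does first-order PRA. Herbrand's theorem supplies $f$. ∎

### Theorem B

Take $M=\mathbb N$ and let $\mathfrak F$ be the primitive recursive functions. As in [BS], we compare with the intended semantics by gluing.

Let $\mathcal E'$ be the ∞-category of triples $(X,Y,\Gamma X\to Y)$, with $X\in\mathcal E$ and $Y$ a space. Since $\Gamma$ preserves finite limits and colimits, $\mathcal E'$ is an ∞-topos [HTT, 6.3.2.3]. Its finite limits, colimits and truncations are computed componentwise.

Put $\iota X=(X,\Gamma X,\mathrm{id})$ and $u=(\emptyset,1,!)$. The functor $\iota$ is fully faithful, preserves finite limits, and is left adjoint to the first projection. The object $u$ corepresents the second projection, and $\mathcal E'_{/u}$ is the ∞-category of spaces. The objects $\iota c$ and $u$ generate $\mathcal E'$.

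Let $\mathcal S'$ consist of the maps $(X,Y)\to(X',Y')$ such that:

* $X\to X'$ is small;
* the fibres of $Y\to Y'$ are countable homotopy types;
* $\Gamma X\to\Gamma X'\times_{Y'}Y$ is an equivalence.

These conditions are local and are preserved by composition, diagonals and truncations. By Lemma 2.2, $\Gamma$ takes small objects to countable spaces. So $\iota$ induces equivalences $\mathcal S_{/X}\simeq\mathcal S'_{/\iota X}$.

We check the hypotheses of Proposition 5.1 for $\iota N$. Over $u$ they are ordinary facts about $\mathbb N$ and countable spaces, with $\eta$ the identity. Over $\iota c$ we argue as follows.

* Recursion transfers along $\mathcal S_{/X}\simeq\mathcal S'_{/\iota X}$.
* The functor $\iota$ preserves the products of Lemma 2.3(b). Tested against $\iota d$, this is full faithfulness. Tested against $u$, it says that sections over a finite set form the product of the spaces of sections over its points.
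* The map $\iota\eta$ of Corollary 4.2 is invisible after base change to any $\iota d$. After base change to $u$ it is an equivalence, because $\Gamma\eta$ is.
* An effective epimorphism onto $\iota(c\times N)$ has a section on first components, and hence a section by adjunction.

We obtain a model in $\mathcal E'$. Restricting it to the context $u$ gives an interpretation in spaces of the stated kind. A closed term $t:N\to N$ denotes an endomorphism of $\iota N$. By full faithfulness this is $\iota f$ for a morphism $f$ of $\mathcal C$, that is, a primitive recursive function. Its restriction over $u$ is $f$. Conversely, (N) defines every primitive recursive function. ∎

## 7. Proof of Theorem C

Let $(\mathcal D,F)$ be as in §1.3, and put $Z=\Omega S^1\in\mathcal D$. By descent, an object $X$ with an automorphism $e$ determines an object over $S^1$ with fibre $X$. Transport gives a morphism
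$$Z\times X\to X\quad\text{whose image under }F\text{ is}\quad(n,x)\mapsto F(e)^n(x).\tag{2}$$

*Constructible functions are primitive recursive.* Take $M=\mathbb N$ and $\mathfrak F$ the primitive recursive functions. Let $\mathcal D$ be the ∞-category of small objects of $\mathcal E$. It has finite limits and a strict initial object.

For a span $B\leftarrow A\to C$ in $\mathcal D$, take $\eta:X\to P$ from Corollary 4.2. Since $\eta$ is acyclic, $P$ is the pushout in $\mathcal D$. Invisibility, descent in $\mathcal E$ and locality give
$$\mathcal D_{/P}=\mathcal S_{/P}\simeq\mathcal S_{/X}\simeq\mathcal D_{/B}\times_{\mathcal D_{/A}}\mathcal D_{/C}.$$
So $\mathcal D$ has finite descent. The functor $F=\Gamma$ preserves its finite limits, and preserves its finite colimits because $\Gamma\eta$ is an equivalence.

Regard $\mathbb Z$ as an object of $\mathcal C$. Apply Lemma 2.3(c) to composition with the generating loop, and to composition with its inverse. This gives a map $\mathbb Z\to Z$. Applying (2) to the successor of $\mathbb Z$ and evaluating at $0$ gives a map $Z\to\mathbb Z$. Both become the identity under $\Gamma$. A constructible function is therefore the image of a composite $\mathbb Z^k\to Z^k\to Z\to\mathbb Z$. By Yoneda this composite is a morphism of $\mathcal C$, so it is primitive recursive.

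*Primitive recursive functions are constructible.* This direction is an argument in reversible programming. It uses Bennett's trick [Be] and is close to the completeness theorem of [MPR].

Fix $(\mathcal D,F)$. Call a function between powers of $\mathbb Z$ *available* if it is the image of a morphism between the corresponding powers of $Z$. Since $Z$ is a group object with a generating loop, constants, addition and negation are available. Moreover, each shear $(x,y)\mapsto(x,y+h(x))$ with $h$ available is the image of an automorphism.

Applying (2) to $(x,y)\mapsto(x,y+x)$ gives multiplication. Applying it to $(x,y)\mapsto(y,x+1)$ at $(0,0)$ gives $\lfloor n/2\rfloor$, and hence $n\bmod2$.

Suppose $h,h':\mathbb Z^k\to\mathbb Z^k$ are available, $h(D)\subset D$, and $h'h=\mathrm{id}$ on $D$. Two shears and a swap act on $x\in D$ by
$$(x,0)\mapsto(x,hx)\mapsto(0,hx)\mapsto(hx,0).$$
By (2), the function $(n,x)\mapsto h^n(x)$ on $\mathbb N\times D$ is then the restriction of an available function. We use this three times.

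1. Iterate $(a,b)\mapsto(\lfloor a/2\rfloor,\,2b+(a\bmod2))$, whose inverse is $(a,b)\mapsto(2a+(b\bmod2),\,\lfloor b/2\rfloor)$. After $a^2$ steps, the first coordinate is $0$ if $a\ge0$ and $-1$ otherwise. So sign tests and definitions by cases are available.
2. Cantor's pairing function $\pi$ is available. The step function of the corresponding enumeration of $\mathbb N^2$ has a left inverse, and both are defined by cases. Iterating it from $(0,0)$ gives $\pi^{-1}$.
3. Given an available step function $k$ for a primitive recursion on $\mathbb N$, iterate
$$(\vec x,i,v,w)\mapsto(\vec x,\ i+1,\ k(i,v,\vec x),\ \pi(v,w)).$$
This has an available left inverse on tuples of natural numbers, so the recursively defined function is available on such tuples.

Thus every primitive recursive function on $\mathbb N^k$ extends to an available function. Sign tests give the result on $\mathbb Z^k$. ∎

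## 8. Two restrictions that cannot be removed

The paper [BS] suggests adding a code for $U_0$ to $U_0$. One might also want small pushouts to eliminate into larger universes. With univalence, either change destroys primitive recursiveness. The second statement below is in the spirit of [Ro, SW].

**Proposition 8.1.** *Ackermann's function is definable on $N$ if PRHoTT is extended by either of the following:*

1. *$U_0$ is equivalent to a small type;*
2. *the small circle has its recursion principle into $U_1$.*

*The definitions use neither $\omega$, resizing, nor the ambient higher inductive types.*

*Proof.* Let $Z$ now be the integers built from $N$, and let $G=(N\to Z)$. Rule (N) defines $\Phi:G\to G$ by $\Phi(g)(n)=|g|^{n+1}(1)$, where the exponent denotes iteration of $x\mapsto|g(x)|$. Ackermann's function is $\Phi^m(s)(n)$. So it suffices to iterate $\Phi$ along $m:N$.

In case 1, univalence makes $\mathrm{Aut}(N\times Z)$ equivalent to a small type. The type $G$ is a retract of it, via $g\mapsto\big((n,z)\mapsto(n,z+g(n))\big)$. Recursion into a small type transfers to its retracts, so we can iterate $\Phi$.

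In case 2, define an endomorphism $e$ of $Z\to G$ by
$$(ex)_0=x_1+\Phi(x_0),\qquad(ex)_i=x_{i+1}\quad(i\ne0).$$
It is invertible, since $(ex)_{-1}=x_0$. Univalence and the assumed recursion principle give a family over the small circle with monodromy $e$. The loop space of the small circle is small, so (N) defines $m\mapsto\mathrm{loop}^m$. Transport along this loop gives $e^m$. Starting from $x_0=s$ and $x_i=0$ for $i\ne0$, we obtain $(e^mx)_0=\Phi^m(s)$. ∎
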